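\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\eps}{\epsilon}
\newcommand{\hg}{\widehat g}
\newcommand{\hW}{\widehat W}

\title{Fitting Circular Split Networks to Distances\\ within a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of fitting a distance matrix by a Kalmanson metric so that the largest additive error is minimized. Kalmanson metrics are the metrics of circular split networks, the generalization of phylogenetic trees computed by the Neighbor-Net heuristic. For trees, a $3$-approximation has been known since the work of Agarwala, Bafna, Farach, Paterson, and Thorup~\cite{ABFPT}. For circular split networks, to our knowledge, no approximation guarantee was known.

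We give a deterministic polynomial-time $61$-approximation, with no assumption on the input. We also prove that any ratio below $11/10$ is NP-hard to achieve. This determines the approximability of the problem up to the value of the constant.

The algorithm recursively groups points that look nearly the same from the outside, and orders the groups using only comparisons that the errors cannot reverse. An uncrossing argument shows that the errors made at different levels of the recursion do not add up.
\end{abstract}

\section{Introduction}

Reconstructing evolutionary history from pairwise distances is a basic task in phylogenetics. The traditional output is a tree. However, recombination, hybridization and gene transfer produce conflicting signals that no tree can display. A standard remedy is to use the \emph{circular split networks} of Bandelt and Dress~\cite{BD}. These can show conflicting signals and can still be drawn in the plane. Through the Neighbor-Net algorithm of Bryant and Moulton~\cite{BM}, they are widely used in biology and in historical linguistics.

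The input to our problem is a set $X$ of $n\ge 4$ points and a \emph{dissimilarity} $D$ on $X$, that is, a symmetric non-negative rational matrix with zero diagonal. A metric $d$ on $X$ is \emph{Kalmanson}~\cite{Kal} for a circular ordering $\pi$ of $X$ if
\begin{equation}\label{eq:kalmanson}
 d(x_1,x_3)+d(x_2,x_4)\ \ge\ \max\{d(x_1,x_2)+d(x_3,x_4),\ d(x_1,x_4)+d(x_2,x_3)\}
\end{equation}
whenever $x_1,x_2,x_3,x_4$ are distinct and appear in this order in $\pi$. We allow a metric to vanish on distinct points. A \emph{Kalmanson metric} is one that is Kalmanson for some ordering. These are exactly the metrics of circular split networks~\cite{CF,CFT}, and they include all tree metrics. The goal is to find a Kalmanson metric $d$ minimizing
\[
 \|D-d\|_\infty=\max_{x,y\in X}|D(x,y)-d(x,y)|.
\]
We denote the minimum by $\opt$. For a fixed ordering this is a linear program, so the difficulty lies in choosing the ordering.

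Fitting in the $\ell_\infty$ norm has a long history. Farach, Kannan, and Warnow~\cite{FKW} solved the problem exactly for ultrametrics. Agarwala, Bafna, Farach, Paterson, and Thorup~\cite{ABFPT} gave a $3$-approximation for tree metrics and showed that a ratio below $9/8$ is NP-hard. H{\aa}stad, Ivansson, and Lagergren~\cite{HIL} gave a $2$-approximation for line metrics. Chepoi and Seston~\cite{CS} gave a $16$-approximation for Robinson dissimilarities, where the unknown is a linear ordering. None of these results bounds the ratio for Kalmanson metrics. The best tree can have a large error when $\opt=0$, and a Robinson dissimilarity need not satisfy~\eqref{eq:kalmanson}.

For Kalmanson metrics, the known guarantees concern exact recovery. One can decide in polynomial time whether $\opt=0$~\cite{CFT,DRW}, and Neighbor-Net finds a correct ordering in that case~\cite{BMS}. Levy and Pachter~\cite{LP} and Roch and Wang~\cite{RW} studied recovery from perturbed distances, when the perturbation is small compared with the smallest split weight. A network can have $\binom n2$ splits of arbitrarily small weight, so this assumption is restrictive. On the negative side, Le, Tierno, and Yang~\cite{LTY} recently proved NP-hardness for the version with multiplicative distortion, stated in terms of Okamura--Seymour metrics.

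\subsection{Our results}

Our main result is a constant-factor approximation for every input.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a dissimilarity $D$, outputs a circular ordering $\pi$ and a metric $d'$ that is Kalmanson for $\pi$, such that $\|D-d'\|_\infty\le 61\cdot\opt$.
\end{theorem}

Our second result rules out an approximation scheme unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Given an integer-valued metric $D$, it is NP-hard to distinguish $\opt\le 5$ from $\opt\ge 11/2$. Hence it is NP-hard to approximate $\opt$ within any factor smaller than $11/10$.
\end{theorem}

Kalmanson~\cite{Kal} introduced~\eqref{eq:kalmanson} because it makes $\pi$ a shortest traveling salesman tour. The condition passes to subsets, so $\pi$ is a \emph{master tour}~\cite{DRW}: it induces a shortest tour on every subset. Theorem~\ref{thm:main} gives a robust version of this fact, since the lengths of a tour of $Y$ under $D$ and under $d'$ differ by at most $61|Y|\cdot\opt$.

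\begin{coro}
For every $Y\subseteq X$ with $|Y|\ge3$, the ordering of Theorem~\ref{thm:main} induces a tour of $Y$ whose $D$-length exceeds the minimum by at most $122|Y|\cdot\opt$.
\end{coro}

We do not determine the best constant, and we do not treat the $\ell_1$ or least-squares objectives.

\subsection{Overview of Techniques}

As in the work on trees~\cite{ABFPT}, we fix a root and pass to Gromov products. An optimal solution then becomes a weighted family of intervals in a hidden linear ordering. For any three points $x,y,z$, the input reveals, up to $2\,\opt$, the weight of the intervals that contain $x$ and $y$ but not $z$. The noiseless form of this observation goes back to Kendall's work on seriation~\cite{Ken}.

\paragraph{Finding the Ordering.}
The hidden ordering cannot be recovered, because the errors may hide the relative position of many pairs. We call a set a \emph{module} if no outside point is tied much more strongly to one of its members than to another. Two points \emph{agree} if they lie in a common proper module. We show that all disagreeing pairs can be oriented correctly, up to one global reversal. We then group agreeing points around pivots, order the pivots, and recurse on the groups.

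The orientation step is an approximate version of Gallai's link between modules and forcing classes~\cite{Gal}. It uses a graph on ordered pairs like that of McConnell~\cite{McC}. Exact modules were used to recognize Robinson dissimilarities in~\cite{CCNP}. The grouping step is the pivot rule of Ailon, Charikar, and Newman~\cite{ACN} for correlation clustering.

\paragraph{Bounding the Error.}
Restricting the optimal intervals to the pivots gives a good fit between the groups of one recursive call. To combine these fits, each group must absorb the weight that the higher levels have placed on all of its points. This weight can be too large by $O(\opt)$. Shifting the whole group by the excess would lose $O(\opt)$ per level, and there may be $\Omega(n)$ levels. Instead, we uncross the intervals within the group. This creates the required common weight and passes no additional excess to the next level.

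\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the interval representation. We prove Theorem~\ref{thm:main} in Section~\ref{sec:approx} and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

For $A\subseteq X$, let $\delta_A(x,y)$ be $1$ if exactly one of $x,y$ lies in $A$, and $0$ otherwise. An \emph{arc} of a circular ordering is a non-empty proper set of consecutive points. We need the following characterization.

\begin{theorem}[\cite{CF,CFT}]\label{thm:splits}
A function $d$ is a metric that is Kalmanson for $\pi$ if and only if it is a non-negative linear combination of the functions $\delta_A$, where $A$ ranges over the arcs of $\pi$.
\end{theorem}

Let $S$ be a finite linearly ordered set. An \emph{interval matrix} on $S$ is a matrix of the form
\[
 q(x,y)=\sum_{I\ni x,y}w_I\qquad (x,y\in S),
\]
where $I$ ranges over the non-empty intervals of $S$ and all weights $w_I$ are non-negative. The diagonal is included. The \emph{base} of $q$ is the weight $w_S$ of the full interval. It equals the entry $q(\min S,\max S)$.

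Fix an arbitrary root $\rho\in X$ and let $V=X\setminus\{\rho\}$. Cutting a circular ordering at $\rho$ gives a linear ordering of $V$. Since $\delta_A=\delta_{X\setminus A}$, Theorem~\ref{thm:splits} needs only the arcs that avoid $\rho$, and these are the intervals of $V$. So the Kalmanson metrics $d$ for the circular ordering correspond to the interval matrices $q$ on $V$, through
\begin{equation}\label{eq:convert}
 d(\rho,x)=q(x,x),\qquad d(x,y)=q(x,x)+q(y,y)-2q(x,y)\qquad(x,y\in V).
\end{equation}

The corresponding quantities for the input are the Gromov products
\[
 \hg(x,y)=\tfrac12\big(D(\rho,x)+D(\rho,y)-D(x,y)\big).
\]
For distinct $x,y,z\in V$, we also define
\[
 \hW(xy|z)=\max\{0,\ \hg(x,y)-\hg(x,z),\ \hg(x,y)-\hg(y,z)\}.
\]
This is symmetric in $x$ and $y$.

\section{A Constant-Factor Approximation for Kalmanson Metrics}\label{sec:approx}

In this section we prove Theorem~\ref{thm:main}. We construct a circular ordering $\pi$ combinatorially, and then find the best metric for $\pi$ by solving the linear program
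\begin{equation}\label{eq:lp}
 \min\ \eta\quad\text{s.t.}\quad
 \Big|D(x,y)-\sum_{A}\lambda_A\delta_A(x,y)\Big|\le\eta\quad\forall x,y\in X,\qquad \lambda\ge0,
\end{equation}
where $A$ ranges over the $O(n^2)$ arcs of $\pi$.

\subsection{Algorithm}

The construction has a parameter $\eps\ge0$, which serves as a guess for $\opt$.

\begin{definition}\label{def:module}
Let $S\subseteq V$. A set $M\subseteq S$ is a \emph{module} of $S$ if $\hW(zx|x')\le6\eps$ for all $z\in S\setminus M$ and all distinct $x,x'\in M$.
\end{definition}

For $x,y\in S$, define $\cl_S(x,y)$ as follows. Start from $M=\{x,y\}$, and add a point $z$ that violates Definition~\ref{def:module} for as long as one exists. By induction, every added point lies in every module containing $x$ and $y$. Thus $\cl_S(x,y)$ is the smallest such module. We say that $x$ and $y$ \emph{agree} in $S$ if $\cl_S(x,y)\ne S$, and that they \emph{disagree} otherwise. When $|S|\ge2$, every point agrees with itself.

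The \emph{forcing graph} $\Gamma_S$ is an undirected graph whose vertices are the ordered pairs of distinct points of $S$. For all distinct $x,y,z\in S$ with $\hW(xy|z)>2\eps$, it has an edge between $(x,z)$ and $(y,z)$, and an edge between $(z,x)$ and $(z,y)$.

\begin{algorithm}[ht]
\caption{Construction of the ordering.\newline
\textbf{Input}: a non-empty set $S\subseteq V$.\newline
\textbf{Output}: a linear ordering of $S$.}\label{alg:order}
\begin{algorithmic}[1]
\Function{Order}{$S$}
\State \textbf{if} $|S|=1$ \textbf{then return} $S$
\State let $a,b\in S$ be distinct points minimizing $\hg(a,b)$
\If{$a$ and $b$ agree in $S$}\Comment{flat step}
  \State $t\gets2$, \ $S_1\gets\cl_S(a,b)$, \ $S_2\gets S\setminus S_1$
\Else\Comment{pivot step}
  \State scan $S$, starting with $a,b$; a point becomes a \emph{pivot} if it agrees with no earlier pivot
  \State assign each point of $S$ to the earliest pivot that it agrees with\label{line:assign}
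  \State sort the pivots so that $p$ precedes $p'$ iff $(p,p')$ is connected to $(a,b)$ in $\Gamma_S$\label{line:sort}
  \State let $p_1,\dots,p_t$ be the sorted pivots, and $S_i$ the set of points assigned to $p_i$
\EndIf
\State \Return the concatenation of \Call{Order}{$S_1$}, \dots, \Call{Order}{$S_t$}
\EndFunction
\end{algorithmic}
\end{algorithm}

The construction is given in Algorithm~\ref{alg:order}. All ties are broken by a fixed rule. If the relation in Line~\ref{line:sort} is not a linear ordering, we keep the pivots in scanning order; we will see that this does not happen when $\eps\ge\opt$. The pivots pairwise disagree, so each is assigned to itself, and both $a$ and $b$ are pivots. Hence both kinds of step partition $S$ into at least two non-empty parts. There are fewer than $2n$ calls, and each takes polynomial time.

The rest of the section is devoted to the following lemma.

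\begin{lemma}\label{lem:main}
Suppose $\eps\ge\opt$, and let $\pi$ be the circular ordering consisting of $\rho$ followed by \textup{\textsc{Order}}$(V)$. Then there is a metric $d'$, Kalmanson for $\pi$, with $\|D-d'\|_\infty\le61\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ consist of $0$ and the $O(n^3)$ numbers $\hW(xy|z)/2$ and $\hW(xy|z)/6$. For each $\eps\in E$, run Algorithm~\ref{alg:order} on $V$ and solve LP~\eqref{eq:lp} for the resulting circular ordering. Output the best solution.

Algorithm~\ref{alg:order} uses $\eps$ only to test whether a member of $E$ is larger than $\eps$. So its run with $\eps=\max\{e\in E:e\le\opt\}$ is identical to its run with $\eps=\opt$. By Lemma~\ref{lem:main} and Theorem~\ref{thm:splits}, the LP for this run has value at most $61\cdot\opt$.
\end{proof}

Section~\ref{sec:valid} shows that the pivots are sorted correctly. Section~\ref{sec:onestep} bounds the error of a single step, and Section~\ref{sec:combine} combines the steps.

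\subsection{Correctness of the Pivot Ordering}\label{sec:valid}

\paragraph{Notations.}
From now on $\eps\ge\opt$. Fix a Kalmanson metric $d$ with $\|D-d\|_\infty\le\eps$. Let $<$ be its linear ordering of $V$, and let $g$ be the interval matrix that corresponds to $d$ through~\eqref{eq:convert}. We call the intervals of $(V,<)$, with their weights in $g$, the \emph{true intervals}. For distinct $x,y,z\in V$, let $W(xy|z)$ be the total weight of the true intervals that contain $x$ and $y$ but not $z$. These objects are used only in the analysis.

\begin{claim}\label{clm:noise}
For distinct $x,y,z\in V$, we have $|\hg(x,y)-g(x,y)|\le1.5\eps$ and $|\hW(xy|z)-W(xy|z)|\le2\eps$.
\end{claim}

\begin{proof}
By~\eqref{eq:convert}, $g(x,y)=\frac12(d(\rho,x)+d(\rho,y)-d(x,y))$. This gives the first bound.

An interval contains all of $x,y,z$ exactly when it contains the outer two. So the true intervals containing all three have weight $\min\{g(x,y),g(x,z),g(y,z)\}$, and
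\[
 W(xy|z)=\max\{0,\ g(x,y)-g(x,z),\ g(x,y)-g(y,z)\}.
\]
The difference $\hg(x,y)-\hg(x,z)=\frac12\big(D(\rho,y)-D(x,y)-D(\rho,z)+D(x,z)\big)$ involves four distances, so it is within $2\eps$ of $g(x,y)-g(x,z)$. The same holds with $x$ and $y$ exchanged, and the second bound follows.
\end{proof}

The next lemma shows that every disagreeing pair is tied to the two ends of $S$.

\begin{lemma}\label{lem:force}
If $x<y$ disagree in $S$, then $(x,y)$ is connected to $(\min S,\max S)$ in $\Gamma_S$.
\end{lemma}

\begin{proof}
Among the pairs $(u,v)$ that are connected to $(x,y)$ and satisfy $u\le x<y\le v$, choose one for which $M=\{s\in S:u\le s\le v\}$ is largest. We show that $M$ is a module of $S$. Since $x,y\in M$ disagree, this gives $M=S$ and proves the lemma.

Let $z\in S\setminus M$. We assume $z<u$, as the case $z>v$ is symmetric. If $\hW(zu|v)>2\eps$, then $(z,v)$ is adjacent to $(u,v)$, contrary to the choice of $(u,v)$. Thus $\hW(zu|v)\le2\eps$.

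Now let $s,s'\in M$ be distinct, and consider a true interval that contains $z$ and $s$ but not $s'$. It contains $u$, because $z<u\le s$. It does not contain $v$, because $z<s'\le v$. Using Claim~\ref{clm:noise} twice, we get
\[
 \hW(zs|s')\le W(zs|s')+2\eps\le W(zu|v)+2\eps\le\hW(zu|v)+4\eps\le6\eps.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sorted}
In every pivot step, the relation in Line~\ref{line:sort} is either the restriction of $<$ to the pivots or its reverse.
\end{lemma}

\begin{proof}
If $\hW(xy|z)>2\eps$, then $W(xy|z)>0$. So some interval contains $x$ and $y$ but not $z$, which means that $x$ and $y$ lie on the same side of $z$. Hence no edge of $\Gamma_S$ joins an increasing pair to a decreasing pair.

Distinct pivots disagree. By Lemma~\ref{lem:force}, all increasing pairs of pivots lie in one component of $\Gamma_S$. Reversing every pair is an automorphism of $\Gamma_S$, so all decreasing pairs of pivots also lie in one component. These two components are different, and $(a,b)$ lies in one of them.
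\end{proof}

\subsection{Bounding the Error of One Step}\label{sec:onestep}

We now fit an interval matrix to the parts created by one call. Its diagonal is the weight that it places on each part, and we need to control this as well.

\begin{lemma}\label{lem:local}
Consider a call on a set $S$ with $|S|\ge2$, and let $S_1,\dots,S_t$ be its parts. There is an interval matrix $q$ on $\{1,\dots,t\}$ with the following properties:
\begin{enumerate}[label=\textup{(\thetheorem\alph*)},leftmargin=*]
\item\label{p:fit} $|q(i,j)-\hg(x,y)|\le13.5\eps$ whenever $i\ne j$, $x\in S_i$ and $y\in S_j$.
\item\label{p:diag} $q(i,i)\le g(x,x)+16\eps$ and $q(i,i)\le g(x,y)+32\eps$ whenever $x,y\in S_i$.
\item\label{p:base} The base of $q$ equals $g(x,y)$ for some $x,y\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of $\hW$, if $M$ is a module of $S$, $z\in S\setminus M$, and $x,x'\in M$ are distinct, then
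\begin{equation}\label{eq:module}
 |\hg(z,x)-\hg(z,x')|\le6\eps\qquad\text{and}\qquad \hg(z,x)\le\hg(x,x')+6\eps.
\end{equation}
The first inequality also holds when $x=x'$.

\medskip\noindent\emph{Flat step.}
Let $\beta$ be the minimum of $g(x,y)$ over distinct $x,y\in S$. Give weight $\beta$ to the interval $\{1,2\}$ and weight $0$ to the singletons, so that every entry of $q$ is $\beta$. Property~\ref{p:base} is immediate. Property~\ref{p:diag} holds because $g(x,x)\ge g(x,y)\ge\beta$ for distinct $x,y\in S$.

For $x\in S_1$ and $z\in S_2$, the choice of $a,b$ and~\eqref{eq:module} give
\[
 \hg(a,b)\le\hg(z,x)\le\hg(z,a)+6\eps\le\hg(a,b)+12\eps.
\]
The numbers $\beta$ and $\hg(a,b)$ are the minima of $g$ and $\hg$ over the same pairs. By Claim~\ref{clm:noise} they differ by at most $1.5\eps$. This proves~\ref{p:fit}.

\medskip\noindent\emph{Pivot step.}
For each true interval $I$ that contains at least two pivots, add its weight to the set $\{i:p_i\in I\}$. This set is an interval by Lemma~\ref{lem:sorted}. Let $q$ be the resulting interval matrix. Then $q(i,j)=g(p_i,p_j)$ for $i\ne j$, which gives~\ref{p:base}.

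For $x\in S_i$, let $M_x=\cl_S(x,p_i)$. This is a proper module of $S$, so every point of $M_x$ agrees with $p_i$. In particular, $M_x$ contains no other pivot.

To prove~\ref{p:fit}, let $x\in S_i$ and $y\in S_j$ with $i\ne j$. By symmetry, assume that $p_i$ was scanned before $p_j$. By Line~\ref{line:assign}, $y$ disagrees with $p_i$, so $y\notin M_x$. We also have $p_i\notin M_y$. Applying~\eqref{eq:module} to $M_x$ and to $M_y$ yields
\[
 |\hg(x,y)-\hg(p_i,y)|\le6\eps,\qquad|\hg(p_i,y)-\hg(p_i,p_j)|\le6\eps.
\]
Together with $|\hg(p_i,p_j)-g(p_i,p_j)|\le1.5\eps$, this proves~\ref{p:fit}.

To prove~\ref{p:diag}, let $\mathcal F$ be the family of true intervals that contain $p_i$ and another pivot. Its total weight is $q(i,i)$. By Lemma~\ref{lem:sorted}, every member of $\mathcal F$ contains $p_j$ for some $j\in\{i-1,i+1\}\cap\{1,\dots,t\}$. Let $x\in S_i\setminus\{p_i\}$. For each such $j$ we have $p_j\notin M_x$, and so
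\[
 W(p_jp_i|x)\le\hW(p_jp_i|x)+2\eps\le8\eps.
\]
Thus the members of $\mathcal F$ that miss $x$ have total weight at most $16\eps$. This is trivially true for $x=p_i$ as well. It follows that $g(x,x)\ge q(i,i)-16\eps$ and $g(x,y)\ge q(i,i)-32\eps$ for all $x,y\in S_i$.
\end{proof}

\subsection{Combining the Steps}\label{sec:combine}

The next lemma raises the base of an interval matrix to a prescribed level $B$. The important point is that diagonal entries that are already at least $B$ do not change.

\begin{lemma}\label{lem:raise}
Let $q$ be an interval matrix on $\{1,\dots,t\}$ with base $\beta$, where $t\ge2$, and let $B\ge0$. There is an interval matrix $q'$ on $\{1,\dots,t\}$ with the following properties:
\begin{enumerate}[label=\textup{(\thetheorem\alph*)},leftmargin=*]
\item\label{r:base} The base of $q'$ is at least $B$.
\item\label{r:diag} $q'(i,i)=\max\{q(i,i),B\}$ for every $i$.
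\item\label{r:off} $0\le q'(i,j)-q(i,j)\le\max\{B-\beta,0\}$ for all $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B\le\beta$, take $q'=q$; every diagonal entry of $q$ is at least $\beta$. So assume $B>\beta$. Consider the non-negative weightings of the intervals whose matrix $q'$ satisfies~\ref{r:diag} and
\begin{equation}\label{eq:feasible}
 q'(1,t)\le B,\qquad 0\le q'(i,j)-q(i,j)\le q'(1,t)-\beta\quad\text{for all }i\ne j.
\end{equation}
One such weighting is obtained from $q$ by adding weight to singletons. The set of these weightings is closed, and it is bounded because the diagonal is fixed. Choose one that maximizes $q'(1,t)$. It suffices to show that $q'(1,t)=B$.

Suppose $q'(1,t)<B$. Every diagonal entry is at least $B$, so every index lies in a proper interval of positive weight. Take an inclusion-minimal cover $I_1,\dots,I_m$ of $\{1,\dots,t\}$ by such intervals, sorted by left endpoint. By minimality, the right endpoints are sorted too. Moreover, $I_k\cap I_l=\emptyset$ for $l\ge k+2$, since otherwise $I_{k+1}\subseteq I_k\cup I_l$.

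For a small $\gamma>0$, subtract $\gamma$ from the weight of every $I_k$. Add $\gamma$ to the weight of the full interval and to the weight of every non-empty $I_k\cap I_{k+1}$. Consider indices $i,j$, possibly equal, and let $c\in\{0,1,2\}$ be the number of intervals $I_k$ that contain both. The entry $q'(i,j)$ loses $c\gamma$ and gains $\max\{c,1\}\gamma$. So it increases by $\gamma$ if $c=0$, and is unchanged otherwise.

On the diagonal $c\ge1$, and for the entry $(1,t)$ we have $c=0$. Hence, for small enough $\gamma$, the new weighting is non-negative, satisfies~\ref{r:diag} and~\eqref{eq:feasible}, and has a larger base. This is a contradiction.
\end{proof}

Call a number $B\ge0$ \emph{admissible} for $S\subseteq V$ if
\[
 B\le g(x,x)+16\eps\quad\text{and}\quad B\le g(x,y)+32\eps\qquad\text{for all }x,y\in S.
\]
A number that is admissible for $S$ is admissible for every subset of $S$, and the maximum of two admissible numbers is admissible. In the next lemma, $B$ is the weight placed on $S$ by the higher levels of the recursion.

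\begin{lemma}\label{lem:glue}
Let $S\subseteq V$ be non-empty, and let $B$ be admissible for $S$. There is an interval matrix $h$ on $S$, with respect to the ordering \textup{\textsc{Order}}$(S)$, with the following properties:
\begin{enumerate}[label=\textup{(\thetheorem\alph*)},leftmargin=*]
\item\label{g:base} The base of $h$ is at least $B$.
\item\label{g:diag} $h(x,x)\le g(x,x)+16\eps$ for every $x\in S$.
\item\label{g:off} $-13.5\eps\le h(x,y)-\hg(x,y)\le45.5\eps$ for all distinct $x,y\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|S|$. If $S=\{x\}$, set $h(x,x)=B$.

Otherwise, let $S_1,\dots,S_t$ be the parts of $S$. Take $q$ from Lemma~\ref{lem:local}, and apply Lemma~\ref{lem:raise} to $q$ and $B$ to obtain $q'$. By~\ref{p:base} and the admissibility of $B$, the base of $q$ is at least $B-32\eps$. So~\ref{r:off} gives
\begin{equation}\label{eq:raised}
 0\le q'(i,j)-q(i,j)\le32\eps\qquad\text{for all }i\ne j.
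\end{equation}
Let $B_i=q'(i,i)=\max\{q(i,i),B\}$. By~\ref{p:diag}, $q(i,i)$ is admissible for $S_i$, and hence so is $B_i$. The induction hypothesis for $S_i$ and $B_i$ gives an interval matrix $h_i$ on $S_i$. For $x\in S_i$ and $y\in S_j$, define
\[
 h(x,y)=\begin{cases}q'(i,j)&\text{if }i\ne j,\\ h_i(x,y)&\text{if }i=j.\end{cases}
\]

We check that $h$ is an interval matrix. Replace each weighted interval $J$ of $q'$ by $\bigcup_{i\in J}S_i$, which is an interval of \textsc{Order}$(S)$. These intervals contribute $q'(i,j)$ between $S_i$ and $S_j$, and they contribute $B_i$ to every entry within $S_i$. Then, for each $i$, add the weighted intervals of $h_i$, with the weight of $S_i$ itself reduced by $B_i$. This weight stays non-negative because $h_i$ has base at least $B_i$. The resulting matrix is $h$.

The base of $h$ is $q'(1,t)\ge B$, which is~\ref{g:base}. The induction hypothesis gives~\ref{g:diag}, and it gives~\ref{g:off} for two points in the same part. For two points in different parts, \ref{g:off} follows from~\ref{p:fit} and~\eqref{eq:raised}.
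\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

Apply Lemma~\ref{lem:glue} with $S=V$ and $B=0$. By~\ref{g:diag},
\[
 h(x,x)\le d(\rho,x)+16\eps\le D(\rho,x)+17\eps\qquad\text{for every }x\in V.
\]
Add weight to the singletons until $h(x,x)=D(\rho,x)+17\eps$ for every $x$. This leaves the off-diagonal entries unchanged. Let $d'$ correspond to $h$ through~\eqref{eq:convert}. By Theorem~\ref{thm:splits}, $d'$ is a metric that is Kalmanson for $\pi$.

For $x\in V$ we have $d'(\rho,x)-D(\rho,x)=17\eps$. For distinct $x,y\in V$ we have $D(x,y)=D(\rho,x)+D(\rho,y)-2\hg(x,y)$, so~\ref{g:off} gives
\[
 d'(x,y)-D(x,y)=34\eps-2\big(h(x,y)-\hg(x,y)\big)\in[-57\eps,\ 61\eps].
\]
Therefore $\|D-d'\|_\infty\le61\eps$.\qed

\section{Hardness of Approximation}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. We reduce from \textsc{Not-All-Equal 3-SAT}, which is NP-complete~\cite{Sch}. An instance is a set of clauses with three literals each. It is \emph{satisfiable} if some assignment gives every clause both a true and a false literal.

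We first express the instance by betweenness constraints, using a variant of Opatrny's reduction~\cite{Opa}, and then express the constraints by distances. The same source problem was used for Robinson dissimilarities in~\cite{CFS}, and anchor points that turn a circular ordering into a linear one also appear in~\cite{LTY}.

\subsection{Construction}

Let $P$ consist of a center $c$, one point for each literal (two per variable), and three points $a_C,m_C,b_C$ for each clause $C$. We create the following triples, each with a \emph{range} $T\in\{2,4\}$.
\begin{itemize}
\item For each variable $v$, the triple $(v,c,\neg v)$, with range $4$.
\item For each clause $C=(\ell_1,\ell_2,\ell_3)$, the triples $(\ell_1,c,a_C)$, $(\ell_2,c,b_C)$ and $(\neg\ell_3,c,m_C)$, with range $4$, and the triple $(a_C,m_C,b_C)$, with range $2$.
\end{itemize}
Let $R$ contain one anchor $r_\tau$ for each triple $\tau$, and let $X=P\cup R$. For a triple $\tau=(x,y,z)$ with range $T$, set
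\begin{gather*}
 D(x,y)=D(y,z)=15+2T,\qquad D(x,z)=27+2T,\\
 D(r_\tau,x)=D(r_\tau,z)=45,\qquad D(r_\tau,y)=55.
\end{gather*}
The only pairs that occur in more than one triple consist of $c$ and a literal, and they always receive the value $23$. The remaining pairs of distinct points have distance $25$ within $P$, distance $20$ within $R$, and distance $50$ between $P$ and $R$.

Distances between distinct points lie in $[19,35]$ within $P$, equal $20$ within $R$, and lie in $[45,55]$ between the two sets. Hence $D$ is a metric. Theorem~\ref{thm:hard} follows from the two lemmas below.

\subsection{Completeness and Soundness}

\begin{lemma}
If the instance is satisfiable, then $\opt\le5$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. Let $s(\ell)=1$ if the literal $\ell$ is true, and $s(\ell)=-1$ otherwise. We give each point $x\in P$ an integer position $f(x)\in[-4,4]$. Set $f(c)=0$ and $f(\ell)=4s(\ell)$. For a clause $C=(\ell_1,\ell_2,\ell_3)$, write $s_i=s(\ell_i)$ and set
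\[
 \big(f(a_C),f(m_C),f(b_C)\big)=
 \begin{cases}
 s_3\cdot(1,2,4)&\text{if }s_1=s_2=-s_3,\\
 s_3\cdot(-1,1,2)&\text{if }s_1=s_3=-s_2,\\
 s_3\cdot(2,1,-1)&\text{if }s_2=s_3=-s_1.
 \end{cases}
\]
In each case $f(a_C)$, $f(b_C)$ and $f(m_C)$ have signs $-s_1$, $-s_2$ and $s_3$, respectively. It follows that every triple $(x,y,z)$ with range $T$ satisfies
\begin{equation}\label{eq:positions}
 |f(x)-f(y)|\le T,\qquad|f(y)-f(z)|\le T,\qquad|f(x)-f(z)|\ge T+1.
\end{equation}

Let $\pi$ list $P$ in order of position, followed by $R$. For $-8\le k\le4$, let $J_k=\{x\in P:k\le f(x)\le k+4\}$, and define
\[
 d=\sum_{k=-8}^{4}\delta_{J_k}+25\,\delta_P+10\sum_{x\in X}\delta_{\{x\}}.
\]
Every non-empty set in this sum is an arc of $\pi$, so $d$ is a Kalmanson metric. Each point of $P$ lies in exactly five of the sets $J_k$. Hence $d$ equals $50$ between $P$ and $R$, it equals $20$ between distinct anchors, and
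\[
 d(x,y)=20+2\min\{|f(x)-f(y)|,5\}\in[20,30]\qquad\text{for distinct }x,y\in P.
\]
So the error is at most $5$ on all pairs that involve an anchor, and on all pairs in $P$ that occur in no triple. For a triple $(x,y,z)$ with range $T$, \eqref{eq:positions} gives $d(x,y),d(y,z)\in[20,20+2T]$ and $d(x,z)\in[22+2T,30]$. Since $T\in\{2,4\}$, these values are within $5$ of $15+2T$ and $27+2T$, respectively.
\end{proof}

\begin{lemma}
If $\opt<11/2$, then the instance is satisfiable.
\end{lemma}

\begin{proof}
Let $d$ be Kalmanson for $\pi$, with $\|D-d\|_\infty<11/2$. We first show that $P$ is an arc of $\pi$. Otherwise, there are $x,y\in P$ and $r,r'\in R$ in the circular order $x,r,y,r'$. Then~\eqref{eq:kalmanson} gives the contradiction
\[
 35+20+11>d(x,y)+d(r,r')\ge d(x,r)+d(y,r')>45+45-11.
\]

So $\pi$ induces a linear ordering on the arc $P$. Let $\tau=(x,y,z)$ be a triple with range $T$. If $z$ lies between $x$ and $y$, then $x,z,y,r_\tau$ appear in this circular order, up to reflection. Now~\eqref{eq:kalmanson} gives
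\[
 (15+2T)+45+11>d(x,y)+d(z,r_\tau)\ge d(x,z)+d(y,r_\tau)>(27+2T)+55-11.
\]
This is impossible, because both ends equal $71+2T$. By symmetry, $x$ does not lie between $z$ and $y$. Hence $y$ lies between $x$ and $z$ in every triple.

Declare a literal true if it lies to the right of $c$. The triples $(v,c,\neg v)$ make this an assignment. Suppose that $\ell_1$ and $\ell_2$ have the same value in a clause $C=(\ell_1,\ell_2,\ell_3)$. Then $a_C$ and $b_C$ both lie on the side of $c$ opposite to $\ell_1$. So does $m_C$, which lies between them. Therefore $\neg\ell_3$ lies on the same side as $\ell_1$, and the values of $\ell_3$ and $\ell_1$ differ. Every clause is thus satisfied.
\end{proof}

\begin{thebibliography}{ABFPT99}

\bibitem[ABFPT99]{ABFPT} R.~Agarwala, V.~Bafna, M.~Farach, M.~Paterson, and M.~Thorup. On the approximability of numerical taxonomy (fitting distances by tree metrics). \emph{SIAM J. Comput.}, 28, 1999.

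\bibitem[ACN08]{ACN} N.~Ailon, M.~Charikar, and A.~Newman. Aggregating inconsistent information: ranking and clustering. \emph{J. ACM}, 55, 2008.

\bibitem[BD92]{BD} H.-J. Bandelt and A.~W.~M. Dress. A canonical decomposition theory for metrics on a finite set. \emph{Adv. Math.}, 92, 1992.

\bibitem[BM04]{BM} D.~Bryant and V.~Moulton. Neighbor-Net: an agglomerative method for the construction of phylogenetic networks. \emph{Mol. Biol. Evol.}, 21, 2004.

\bibitem[BMS07]{BMS} D.~Bryant, V.~Moulton, and A.~Spillner. Consistency of the Neighbor-Net algorithm. \emph{Algorithms Mol. Biol.}, 2, 2007.

\bibitem[CCNP24]{CCNP} M.~Carmona, V.~Chepoi, G.~Naves, and P.~Pr\'ea. Modules in Robinson spaces. \emph{SIAM J. Discrete Math.}, 38, 2024.

\bibitem[CF98]{CF} V.~Chepoi and B.~Fichet. A note on circular decomposable metrics. \emph{Geom. Dedicata}, 69, 1998.

\bibitem[CFS09]{CFS} V.~Chepoi, B.~Fichet, and M.~Seston. Seriation in the presence of errors: NP-hardness of $l_\infty$-fitting Robinson structures to dissimilarity matrices. \emph{J. Classification}, 26, 2009.

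\bibitem[CFT96]{CFT} G.~Christopher, M.~Farach, and M.~Trick. The structure of circular decomposable metrics. In \emph{Proc. ESA}, 1996.

\bibitem[CS11]{CS} V.~Chepoi and M.~Seston. Seriation in the presence of errors: a factor 16 approximation algorithm for $l_\infty$-fitting Robinson structures to distances. \emph{Algorithmica}, 59, 2011.

\bibitem[DRW98]{DRW} V.~G. De\u{\i}neko, R.~Rudolf, and G.~J. Woeginger. Sometimes travelling is easy: the master tour problem. \emph{SIAM J. Discrete Math.}, 11, 1998.

\bibitem[FKW95]{FKW} M.~Farach, S.~Kannan, and T.~Warnow. A robust model for finding optimal evolutionary trees. \emph{Algorithmica}, 13, 1995.

\bibitem[Gal67]{Gal} T.~Gallai. Transitiv orientierbare Graphen. \emph{Acta Math. Acad. Sci. Hungar.}, 18, 1967.

\bibitem[HIL03]{HIL} J.~H{\aa}stad, L.~Ivansson, and J.~Lagergren. Fitting points on the real line and its application to RH mapping. \emph{J. Algorithms}, 49, 2003.

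\bibitem[Kal75]{Kal} K.~Kalmanson. Edgeconvex circuits and the traveling salesman problem. \emph{Canad. J. Math.}, 27, 1975.

\bibitem[Ken69]{Ken} D.~G. Kendall. Incidence matrices, interval graphs and seriation in archaeology. \emph{Pacific J. Math.}, 28, 1969.

\bibitem[LP11]{LP} D.~Levy and L.~Pachter. The neighbor-net algorithm. \emph{Adv. Appl. Math.}, 47, 2011.

\bibitem[LTY26]{LTY} H.~Le, H.~Tierno, and S.~Yang. Planar embedding of Okamura--Seymour quasimetrics in polynomial time with an application to distributed SSSP. arXiv:2606.31192, 2026.

\bibitem[McC04]{McC} R.~M. McConnell. A certifying algorithm for the consecutive-ones property. In \emph{Proc. SODA}, 2004.

\bibitem[Opa79]{Opa} J.~Opatrny. Total ordering problem. \emph{SIAM J. Comput.}, 8, 1979.

\bibitem[RW17]{RW} S.~Roch and K.-C. Wang. Circular networks from distorted metrics. arXiv:1707.05722, 2017.

\bibitem[Sch78]{Sch} T.~J. Schaefer. The complexity of satisfiability problems. In \emph{Proc. STOC}, 1978.

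\end{thebibliography}
\end{document}
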